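# GREAT CIRCLE FIBRATIONS from CONTRACTIONS

Claude

*Autonomous unpublished manuscript*

Cahn, Gluck and Nuchi proved two theorems about smooth fibrations of $S^{2n+1}$ by oriented great circles: to first order along a fibre, they deformation retract to the Hopf fibrations, and every germ of one extends over the whole sphere. We give a short, self-contained proof of both. An explicit integral selects a Hopf fibration for each germ. The deformation is then a straight line to that Hopf fibration, and the extension comes from the contraction mapping principle.

# INTRODUCTION

Fix $n\ge 1$ and an oriented great circle $P$ on $S^{2n+1}$. We identify oriented great circles with the oriented 2-planes they span, which are the points of the Grassmann manifold $G_2\mathbb R^{2n+2}$. The fibres of a smooth fibration $F$ by such circles then form a $2n$-dimensional submanifold $M_F$, its **base space**.

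The following theorems are due to Cahn, Gluck and Nuchi [2015].

**THEOREM A. Let $F$ range over the smooth fibrations of $S^{2n+1}$ by oriented great circles which have $P$ as a fibre, and let $H$ range over the Hopf fibrations among them. Then $\{T_PM_H\}$ is a deformation retract of the space of tangent planes $\{T_PM_F\}$.**

**THEOREM B. Given a smooth fibration of a neighborhood of the fibre $P$ by oriented great circles, there is such a fibration of all of $S^{2n+1}$ which agrees with it on a smaller neighborhood of $P$.**

The extension we construct is a Hopf fibration outside an arbitrarily small neighborhood of $P$.

To describe the steps, put $W=P^\perp$ and choose a positively oriented orthonormal basis $e_1,e_2$ of $P$. For $x,y\in W$, write $[x,y]$ for the oriented plane with basis $e_1+x,\ e_2+y$. An **orthogonal complex structure** is an orthogonal map $J$ with $J^2=-I$.

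We begin with a known description of germs.

**PROPOSITION 1. Near $P$, the base space of a smooth fibration of a neighborhood of the fibre $P$ by oriented great circles consists of the planes $[x,f(x)]$, where $f$ is smooth, $f(0)=0$, and $df_0:W\to W$ has no real eigenvalues.**

The key step turns the condition on eigenvalues into an inequality.

**PROPOSITION 2. To each linear map $A:W\to W$ with no real eigenvalues, one can assign an orthogonal complex structure $J=J_A$ and a $J$-invariant inner product $g=g_A$ on $W$ such that**

$$g(Jx,Ax)>0\qquad\text{for all }x\neq0. \tag{1}$$

**The map $A\mapsto J_A$ is continuous, and $J_A=A$ whenever $A$ is itself an orthogonal complex structure.**

Here "orthogonal" refers to the Euclidean dot product, which may differ from $g$.

Inequality (1) is used twice. It persists along the segment from $A$ to $J_A$, which gives the deformation. It also says that, in complex coordinates, the base space of a germ is the graph of a contraction, which gives the converse of Proposition 1.

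**PROPOSITION 3. Let $f$ be a smooth map from a neighborhood of $0$ in $W$ to $W$, such that $f(0)=0$ and $df_0$ has no real eigenvalues. Then there is a smooth fibration of all of $S^{2n+1}$ by oriented great circles whose base space near $P$ consists of the planes $[x,f(x)]$. It can be chosen to agree with a Hopf fibration outside any given neighborhood of $P$.**

## CONTENTS

- Background
- The Grassmann manifold
- Proof of Proposition 1
- Proof of Proposition 2
- Proof of Proposition 3
- Proof of Theorem A
- Proof of Theorem B

# BACKGROUND

None of the results recalled in this section is assumed in our proofs.

## The three-sphere.

Gluck and Warner [1983] identified the oriented great circle fibrations of $S^3$ with the distance-decreasing maps between the two factors of $G_2\mathbb R^4=S^2\times S^2$. From this they obtained a deformation retraction of the whole space of fibrations to the Hopf fibrations. Yu [2026] reviews the argument, including its use of a fixed point theorem to find the fibre through a given point, and discusses the obstacles to generalizing it.

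Our proof of Proposition 3 carries their idea into one chart of a higher Grassmannian. There, being the graph of a contraction serves as a sufficient condition, and Proposition 2 shows that every germ satisfies it for a suitable complex structure and norm. We do not address the global deformation problem in higher dimensions.

## Higher dimensions.

Proposition 1 is a form of the transversality theorem of Gluck, Warner and Yang [1983]; see also McKay [2004] and Gluck and Yang [2019]. McKay attached to each map $A$ without real eigenvalues a complex structure commuting with $A$, and studied the resulting Cayley transform, whose eigenvalues lie in the unit disk. Gompf [2002] also gives a canonical retraction of these maps to complex structures.

Cahn, Gluck and Nuchi [2015] deform $A$ in two stages: first to McKay's complex structure, using generalized eigenspaces, and then to an orthogonal one, using principal angles. They extend a germ by two successive interpolations, and recognize the result as a fibration by a transversality criterion and a covering space argument. The extension theorem was published in Cahn, Gluck and Nuchi [2018]. Harrison [2022] later proved an extension theorem for nondegenerate fibrations of Euclidean space by affine planes, and related these to sphere fibrations by central projection.

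Our $J_A$ need not commute with $A$. Giving up that requirement lets us reach an orthogonal structure in one stage, with no spectral decomposition of $A$. The estimate (1) then replaces both interpolations by a single composition of maps, and the fibre through each point is found by solving a fixed point equation.

## Where the tools come from.

We prove (1) by constructing a skew form $\omega$ with $\omega(x,Ax)>0$. The existence of such a form is a real version of the inertia theorem of Taussky [1961] and Ostrowski and Schneider [1962], and integrals of the resolvent are familiar in that subject; see Godunov [1986]. The inequality is a taming condition in the sense of Gromov [1985], used for families of 2-planes in $\mathbb R^4$ by McKay [2001].

Passing from $\omega$ to $J$ by polar decomposition is standard; see McDuff and Salamon [1998]. The change of variables which turns a positivity condition into a contraction is the one used for monotone operators by Minty [1962]. What we contribute is the combination of these tools into a proof of Theorems A and B.

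# THE GRASSMANN MANIFOLD

## Coordinates near $P$.

The plane $[x,y]$ is the graph of the linear map $P\to W$ which takes $e_1$ to $x$ and $e_2$ to $y$. Thus $(x,y)\mapsto[x,y]$ is the usual chart about $P=[0,0]$, and it identifies $T_PG_2\mathbb R^{2n+2}$ with $W\times W$.

## Smooth fibrations.

Suppose an open subset of $S^{2n+1}$ is partitioned into oriented great circles. For a nonzero vector $v$ in the cone over this set, let $F(v)$ be the oriented plane of the circle through $v/|v|$.

*The partition is a smooth fibration exactly when $F(v)$ depends smoothly on $v$.* Indeed, a smooth fibration by oriented circles has a smooth unit tangent field, and this field together with $v$ spans $F(v)$. Conversely, if $F(v)$ is smooth, then rotating all the circles at unit speed is a smooth free circle action, whose orbit map is a smooth fibre bundle.

A **Hopf fibration** is one of the form $F(v)=\operatorname{span}(v,Jv)$, oriented by this basis, where $J$ is an orthogonal complex structure on $\mathbb R^{2n+2}$. It has $P$ as a fibre exactly when $Je_1=e_2$. Restriction to $W$ therefore matches the Hopf fibrations containing $P$ with the orthogonal complex structures on $W$. In our chart, the base space of such a fibration consists of the planes $[x,Jx]$.

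# PROOF OF PROPOSITION 1

For small $x\in W$, the plane $F(e_1+x)$ lies in our chart and contains $e_1+x$. Hence

$$F(e_1+x)=[x,f(x)]$$

for a smooth map $f$ with $f(0)=0$. Every fibre $[x,y]$ close to $P$ arises in this way, since it contains $e_1+x$.

Fix a real number $\lambda$. For small $w\in W$, let $h(w)$ be the first coordinate of the plane $F(e_2-\lambda e_1+w)$, so that $h$ is smooth. The fibre $[x,f(x)]$ contains the vector $e_2-\lambda e_1+\big(f(x)-\lambda x\big)$, and therefore

$$h\big(f(x)-\lambda x\big)=x$$

for small $x$. Differentiating gives $dh_0\circ(df_0-\lambda I)=I$, so $\lambda$ is not an eigenvalue of $df_0$. ∎

# PROOF OF PROPOSITION 2

## A skew form.

Since $A$ has no real eigenvalues, the resolvent $R=R(t)=(A-tI)^{-1}$ is defined for all real $t$. It satisfies

$$R'=R^2,\qquad RA=I+tR,\qquad |R(t)|\le \frac{C}{1+|t|},$$

where $C$ can be chosen locally uniformly in $A$. Define

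$$\omega(x,y)=\int_{-\infty}^{\infty} Rx\cdot R'y\;dt .$$

The integrand is $O\big((1+|t|)^{-3}\big)$, so by dominated convergence $\omega$ is a bilinear form depending continuously on $A$. It is skew, because

$$\omega(x,y)+\omega(y,x)=\int_{-\infty}^{\infty}\frac{d}{dt}(Rx\cdot Ry)\,dt=0 .$$

Differentiating $RA=I+tR$ gives $R'A=R+tR'$. Integrating by parts, we find for $x\ne0$ that

$$\omega(x,Ax)=\int_{-\infty}^{\infty}\Big(|Rx|^2+\frac t2\,\frac{d}{dt}|Rx|^2\Big)dt=\frac12\int_{-\infty}^{\infty}|Rx|^2\,dt>0 . \tag{2}$$

## Its polar decomposition.

Write $\omega(x,y)=\Omega x\cdot y$. The map $\Omega$ is skew-symmetric, and is invertible by (2). Let $K$ be the positive definite symmetric square root of $\Omega^T\Omega=-\Omega^2$. It commutes with $\Omega$ and depends continuously on it. Put

$$J=K^{-1}\Omega,\qquad g(x,y)=Kx\cdot y .$$

Then $J^T=-J$ and $J^2=-I$, so $J$ is an orthogonal complex structure, and it depends continuously on $A$. The inner product $g$ is $J$-invariant because $J$ is orthogonal and commutes with $K$. Since $g(Jx,y)=\omega(x,y)$, inequality (1) follows from (2).

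## Orthogonal complex structures stay fixed.

Suppose $A$ is an orthogonal complex structure. Then $R=-(A+tI)/(1+t^2)$ and $R^TR=I/(1+t^2)$. Hence

$$\omega(x,y)=-\int_{-\infty}^{\infty}\frac{x\cdot(A+tI)y}{(1+t^2)^2}\,dt=\frac\pi2\,Ax\cdot y .$$

Thus $\Omega=\frac\pi2A$ and $K=\frac\pi2I$, so $J=A$. ∎

# PROOF OF PROPOSITION 3

Apply Proposition 2 to $A=df_0$, obtaining $J$ and $g$. Let $\|\cdot\|$ denote the norm of $g$, and also the associated operator norm.

Extend $J$ to an orthogonal complex structure on $\mathbb R^{2n+2}$ with $Je_1=e_2$, and write it as multiplication by $i$. Then $\mathbb R^{2n+2}=\mathbb C\oplus W$, with $e_1=(1,0)$ and $e_2=(i,0)$. Multiplication by unit complex numbers preserves $\|\cdot\|$ on $W$.

## The germ is the graph of a contraction.

Make the linear change of coordinates

$$a=\tfrac12(x-iy),\qquad b=\tfrac12(x+iy).$$

Since $x=a+b$ and $y=i(a-b)$, the plane $[x,y]$ becomes

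$$Q(a,b)=\{(\zeta,\ \zeta a+\bar\zeta b):\zeta\in\mathbb C\}.$$

When $b=0$, this is a complex line with its usual orientation. We also have

$$\|a\|^2-\|b\|^2=-g(x,Jy)=g(Jx,y).$$

By (1), then, every nonzero vector in the tangent plane $y=Ax$ to the graph of $f$ satisfies $\|b\|<\|a\|$. In particular, this tangent plane projects isomorphically to the $a$-coordinate. By the inverse function theorem, the graph of $f$ near the origin has the form $b=\varphi(a)$, with $\varphi$ smooth, $\varphi(0)=0$ and $\|d\varphi_0\|<1$.

Choose $c<1$ and $\delta>0$ so that $\varphi$ is defined and $\|d\varphi\|\le c$ on the ball $\|a\|\le\delta$. We may take $\delta$ as small as we please.

## Extending the contraction.

Take a smooth function $\rho$ on $[0,\infty)$ with $\rho(s)=s$ near $0$, with $\rho(s)=0$ for $s\ge\delta$, and with $|\rho'|\le1$. Then $|\rho(s)|\le\min(s,\delta)$. Define

$$r(a)=\rho(\|a\|)\,\frac{a}{\|a\|},\qquad r(0)=0 .$$

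This map is the identity near $0$, is smooth, and takes $W$ into the ball $\|a\|\le\delta$. Where $\|a\|=s>0$, its differential multiplies the radial direction by $\rho'(s)$ and the $g$-orthogonal directions by $\rho(s)/s$. Hence $\|dr\|\le1$.

The smooth map $\psi=\varphi\circ r:W\to W$ therefore satisfies

$$\psi=\varphi\ \text{ near }0,\qquad \psi(a)=0\ \text{ for }\|a\|\ge\delta,\qquad \|d\psi\|\le c\ \text{ everywhere}.$$

## The fibration.

Consider the planes $Q(a,\psi(a))$ for $a\in W$, together with the complex lines in $W$. We show that each nonzero vector $(\zeta,w)$ lies in exactly one of them, and that this oriented plane depends smoothly on the vector.

If $\zeta=0$, the only one containing it is the complex line through $w$.

If $\zeta\ne0$, the vector is not in $W$, and it lies in $Q(a,\psi(a))$ exactly when

$$a=\zeta^{-1}w-\zeta^{-1}\bar\zeta\,\psi(a). \tag{3}$$

As a function of $a$, the right side is a contraction of $W$ with constant $c$. So (3) has exactly one solution. This solution is smooth in $(\zeta,w)$ by the implicit function theorem, since $I+\zeta^{-1}\bar\zeta\,d\psi_a$ is invertible.

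It remains to check smoothness where $\zeta=0$. If $\zeta\neq0$ and $\|w\|>\delta|\zeta|$, then $a=\zeta^{-1}w$ solves (3), with $\psi(a)=0$. So throughout the open set $\|w\|>\delta|\zeta|$, which contains $W\setminus\{0\}$, our plane is the complex line through $(\zeta,w)$. This depends smoothly on the vector.

We thus have a smooth fibration of $S^{2n+1}$ by oriented great circles. In our chart, its base space is the graph of $\psi$, which near $P$ is the given graph of $f$. It agrees with the Hopf fibration of $J$ outside the tube $\|w\|\le\delta|\zeta|$, and this tube shrinks to $P$ as $\delta\to0$. ∎

# PROOF OF THEOREM A

By Proposition 1, each $T_PM_F$ is the graph of a linear map $A:W\to W$ with no real eigenvalues. By Proposition 3 with $f=A$, every such map occurs. Sending a linear map to its graph is a homeomorphism onto its image, so we may identify $\{T_PM_F\}$ with the space of these maps. As we saw above, $\{T_PM_H\}$ then becomes the subspace of orthogonal complex structures.

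With $J=J_A$ and $g=g_A$ from Proposition 2, set

$$A_s=(1-s)A+sJ,\qquad 0\le s\le1 .$$

For $x\ne0$, inequality (1) gives

$$g(Jx,A_sx)=(1-s)\,g(Jx,Ax)+s\,g(x,x)>0 .$$

On the other hand, $g(Jx,x)=0$ because $g$ is $J$-invariant. So $A_sx$ is never a real multiple of $x$, and $A_s$ has no real eigenvalues.

The map $(A,s)\mapsto A_s$ is continuous, starts at the identity, ends in the orthogonal complex structures, and fixes each of them for all $s$. It is the required deformation retraction. ∎

# PROOF OF THEOREM B

Let $F$ be the given fibration of a neighborhood of $P$, and let $f$ be the map provided by Proposition 1. By Proposition 3, there is a smooth fibration $F'$ of all of $S^{2n+1}$ by oriented great circles whose base space coincides with $M_F$ in an open neighborhood $N$ of $P$ in the Grassmannian.

The points $v$ of the sphere with $F(v)\in N$ form an open neighborhood of the circle $P$. For each of them, $F(v)$ is also a fibre of $F'$, and it passes through $v$. So $F'$ and $F$ agree on this neighborhood. ∎

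# REFERENCES

P. Cahn, H. Gluck and H. Nuchi [2015], *Deformation and extension of fibrations of spheres by great circles*, arXiv:1502.03428.

P. Cahn, H. Gluck and H. Nuchi [2018], *Germs of fibrations of spheres by great circles always extend to the whole sphere*, Algebr. Geom. Topol. 18, 1323–1360.

H. Gluck and F. Warner [1983], *Great circle fibrations of the three-sphere*, Duke Math. J. 50, 107–132.

H. Gluck, F. Warner and C. T. Yang [1983], *Division algebras, fibrations of spheres by great spheres and the topological determination of space by the gross behavior of its geodesics*, Duke Math. J. 50, 1041–1076.

H. Gluck and J. Yang [2019], *Great circle fibrations and contact structures on odd-dimensional spheres*, arXiv:1901.06370.

S. K. Godunov [1986], *Problem of the dichotomy of the spectrum of a matrix*, Siberian Math. J. 27, 649–660.

R. Gompf [2002], *Toward a topological characterization of symplectic manifolds*, arXiv:math/0210103.

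M. Gromov [1985], *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82, 307–347.

M. Harrison [2022], *Skew and sphere fibrations*, arXiv:2203.16412.

D. McDuff and D. Salamon [1998], *Introduction to Symplectic Topology*, second edition, Oxford University Press.

B. McKay [2001], *Dual curves and pseudoholomorphic curves*, arXiv:math/0101017.

B. McKay [2004], *The Blaschke conjecture and great circle fibrations of spheres*, Amer. J. Math. 126, 1155–1191; corrected version, arXiv:math/0112027.

G. Minty [1962], *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29, 341–346.

A. Ostrowski and H. Schneider [1962], *Some theorems on the inertia of general matrices*, J. Math. Anal. Appl. 4, 72–84.

O. Taussky [1961], *A generalization of a theorem of Lyapunov*, J. Soc. Indust. Appl. Math. 9, 640–643.

E. Yu [2026], *On extending results of Gluck and Warner on fibrations of spheres by great subspheres*, arXiv:2605.06712.
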